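\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sobolev inequality and surgery]{A short proof of the uniform Sobolev inequality and strong non-collapsing for Ricci flow with surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Q. S. Zhang's theorem that a three dimensional Ricci flow with surgeries satisfies a Sobolev inequality, and is strongly non-collapsed, with constants that do not depend on the number of surgeries. To carry the entropy bound across a surgery, we split an arbitrary test function in two by an explicit function of the scalar curvature. No minimizer, Moser iteration, Agmon estimate or heat kernel bound is needed.
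\end{abstract}

\maketitle

\section{Introduction}

For a smooth Ricci flow, non-collapsing follows quickly from the monotonicity of Perelman's $W$ entropy \cite{P1}. For a flow with surgeries, Perelman \cite{P2} used a much longer argument based on the reduced volume; see \cite{KL}. Zhang \cite{Z2} showed that the entropy suffices in this case too, and that it gives more: a Sobolev inequality whose constant does not depend on the number of surgeries. Earlier results, with constants depending on that number, were proved in \cite{Z1} and announced in \cite{Y}.

The difficulty is to control the best log Sobolev constant at a surgery. Zhang takes a minimizer of the entropy, bounds it by Moser iteration, proves a nonlinear estimate of Agmon type, and counts necks to show that the minimizer is tiny near the cut. He then reaches the Sobolev inequality through a heat kernel bound. His model is the treatment of the first eigenvalue of $-4\Delta+R$ in \cite[\S 8]{P2} and \cite{KL}. Related estimates across surgeries were later used in \cite{Li} and \cite{LM}.

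In this paper we replace the analysis of the minimizer by one cut-off function and the convexity of $x\ln x$. The heat kernel is not needed either. Beyond the definition of surgery, all that we take from the theory of Ricci flow is the maximum principle for the curvature and Perelman's monotonicity formulas for smooth flows on closed manifolds.

We need some notation to state the result. Let $(\M,g(t))$ be a solution of $\partial_t g=-2Ric$ with surgeries, starting at time $0$. Its time slices are closed $3$-manifolds, possibly disconnected. At a surgery time, $g(t^-)$ and $g(t)=g(t^+)$ are the metrics before and after the surgery. We write $R$ for the scalar curvature, $R_0^-=\sup R^-(\cdot,0)$, and $|Rm|^2=R_{ijkl}R^{ijkl}$. Integrals and the norms $\|\cdot\|_p$ refer to the Riemannian measure. The following terms are those of \cite{P2,Z2}; the $(r,\delta)$ surgery is recalled in the appendix.

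\begin{definition}
A metric is \emph{strongly $\kappa$ non-collapsed under scale $1$} if $\vol B(x,\rho)\ge\kappa\rho^3$ whenever $0<\rho\le1$ and $R\le\rho^{-2}$ on $B(x,\rho)$.
\end{definition}

\begin{definition}
A closed manifold is \emph{normalized} if $|Rm|\le1$ and each unit ball has at least half the Euclidean volume.
\end{definition}

\begin{definition}
An \emph{$\epsilon$ neck of radius $r$} is an open set on which $r^{-2}g$ is $\epsilon$ close, in $C^{[1/\epsilon]+1}$, to the round cylinder $S^2\times(-\epsilon^{-1},\epsilon^{-1})$ of scalar curvature $1$. An \emph{$\epsilon$ horn of radius $r$} is a copy of $S^2\times(0,1)$ covered by $\epsilon$ necks, such that one end, the \emph{mouth}, lies in an $\epsilon$ neck of radius $r$, while $R\to\infty$ at the other end.
\end{definition}

\begin{definition}
The \emph{standard capped cylinder} is $\mathbf R^3$ with a fixed rotationally symmetric metric which has nonnegative sectional curvature and $R>0$, and is a round half cylinder outside a compact set.
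\end{definition}

A constant is called universal if it depends only on the fixed model for the surgery and on the fixed number $c$ in (b) below. The letter $C$ denotes such constants.

\begin{theorem}[Zhang \cite{Z2}]\label{main}
Let $\epsilon_0>0$ be a sufficiently small universal constant, and let $0<r_0\le1$. Let $(\M,g(t))$ be a three dimensional Ricci flow with surgeries and normalized initial metric, defined on an interval containing $[T_1,T_2]$. Assume the following.

\smallskip
{\rm(a)} In $[T_1,T_2]$ there are finitely many $(r,\delta)$ surgeries. Each takes place in an $\epsilon$ horn of radius $r$, at a $\delta$ neck of radius $h\le\delta^2r$, where $r\le r_0$, $\epsilon\le\epsilon_0$ and $\delta\le\delta_0(r,\epsilon_0):=\epsilon_0r$. Away from these horns and the discarded components, the flow is smooth.

\smallskip
{\rm(b)} Every point $x$ of these horns lies in an $\epsilon$ neck $U$ of radius $R(x)^{-1/2}$ with
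\[
B(x,c\epsilon^{-1}R(x)^{-1/2})\subset U\subset B(x,2c\epsilon^{-1}R(x)^{-1/2}).
\]
If $x$ lies in the modified part right after a surgery, then $B(x,\epsilon^{-1}R(x)^{-1/2})$, with the metric scaled by $R(x)$, is $\epsilon$ close in $C^{[1/\epsilon]+1}$ to the corresponding ball of the standard capped cylinder.

\smallskip
{\rm(c)} For some $A_1>0$ and all $v\in W^{1,2}(\M,g(T_1))$,
\[
\|v\|_6^2\le A_1\int(4|\nabla v|^2+Rv^2)+A_1\int v^2 .
\]

Then for all $t\in[T_1,T_2]$ and all $v\in W^{1,2}(\M,g(t))$,
\begin{equation}\label{sob}
\|v\|_6^2\le A_2\int(4|\nabla v|^2+Rv^2)+A_2\int v^2 .
\end{equation}
The constant $A_2$ depends only on $A_1$, $R_0^-$, $T=T_2-T_1$ and $V=\sup_{[T_1,T_2]}\vol(\M,g(t))$. In particular it depends neither on $r$ nor on the number of surgeries. Moreover, each of these metrics is strongly $\kappa$ non-collapsed under scale $1$, with $\kappa=(48A_2)^{-3/2}$.
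\end{theorem}

\begin{remark}
The parameters $r,\delta,h$ may vary from one surgery to another. As in \cite{Z2}, no canonical neighborhoods are assumed outside the horns. The normalization serves only to make the two coefficients in \eqref{sob} equal; see Remark \ref{norm}, which also treats other conventions for $|Rm|$.
\end{remark}

\begin{remark}
We keep Zhang's plan of charging the loss of entropy to the loss of volume, which goes back to \cite[\S 8]{P2}. Lemma \ref{horn} also appears in \cite{Z2}; we prove it directly. Lemma \ref{split} combines two classical facts, the IMS localization formula \cite[Theorem 3.2]{CFKS} and the convexity of entropy. Step 3 is the truncation method of \cite{BCLS}, and Lemma \ref{carron} follows \cite{Ca}. What is new, as far as we know, is the cut-off of Lemma \ref{cut} and its use in Step 1. It does the work of the Agmon weight in \cite{P2,KL,Z2}.
\end{remark}

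Here is the idea of the proof. After a surgery, split any test function $v$ into $v\cos\theta$ and $v\sin\theta$, where $\theta$ rises from $0$ to $\pi/2$ along the horn. The first piece is a test function for the old metric. The second lives on the capped horn, where a universal Sobolev inequality holds. By convexity, the logarithmic term causes no error, so the only cost is $4|\nabla\theta|^2v^2$. Since $R$ varies slowly along a horn, we can take $\theta$ essentially proportional to $R^3$. The term $Rv^2\sin^2\theta$ in the energy of the second piece then pays this cost, up to $h^4v^2$. The numbers $h^4$ have a bounded sum, because each surgery removes volume at least $h^3$.

\section{Proof of Theorem \ref{main}}

Test functions will be Lipschitz with compact support; by density it is enough to prove \eqref{sob} for these. For $\tau>0$ put
\begin{gather*}
F(v)=\int(4|\nabla v|^2+Rv^2),\qquad H(v)=\int v^2\ln\frac{v^2}{\|v\|_2^2},\qquad H(0)=0,\\
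W_\tau(v)=\tau F(v)-H(v)-\tfrac32(\ln\tau)\|v\|_2^2 .
\end{gather*}
All three are homogeneous of degree two. Let $\lambda_\tau(g)$ and $\ell(g)$ be the infima of $W_\tau(v)$ and $F(v)$, respectively, over $\|v\|_2=1$. Up to an additive constant, $\lambda_\tau(g)$ is Perelman's $\mu(g,\tau)$. His monotonicity formulas \cite[\S\S 2.2, 3.1]{P1} state that, for a Ricci flow on a closed manifold which is smooth on $[s,t]$,
\begin{equation}\label{mono}
\lambda_\tau(g(t))\ge\lambda_{\tau+t-s}(g(s)),\qquad \ell(g(t))\ge\ell(g(s)).
\end{equation}

If $\|v\|_2=1$, Jensen's inequality gives $H(v)=\frac12\int v^2\ln v^4\le\frac32\ln\|v\|_6^2$. Apply $\frac32\ln x\le x$ to $x=\tau\|v\|_6^2/A$. By homogeneity we obtain, for every $v$ and every $A>0$,
\begin{equation}\label{jensen}
W_\tau(v)\ge\tau\big(F(v)-A^{-1}\|v\|_6^2\big)-\tfrac32(\ln A)\|v\|_2^2 .
\end{equation}

Now fix a surgery time. Let $(\Omega,g^-)$ be the smooth part of the manifold before the surgery, and $(\M^+,g^+)$ the manifold after it. A \emph{capped horn} consists of the part of a horn between its mouth and the cut, together with the attached cap. Let $D\subset\M^+$ be the union of the capped horns. Note that $R>0$ on $D$. The following three lemmas concern $(\M^+,g^+)$.

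\begin{lemma}\label{horn}
There is a universal $S\ge1$ such that $\|w\|_6^2\le SF(w)$ whenever $\supp w\subset D$.
\end{lemma}

\begin{proof}
Both models in (b) have bounded geometry, and scalar curvature between two positive constants. Hence there is a universal $a>0$ with the following property. For $x\in D$ and $\rho_x=aR(x)^{-1/2}$, normal coordinates on $B(x,2\rho_x)$ are $2$-bi-Lipschitz, and $R(x)/2\le R\le2R(x)$ on this ball. Indeed, if $B(x,R(x)^{-1/2})$ misses the caps, this follows from the first half of (b). Otherwise it follows from the second half, applied at the point of the caps nearest to $x$. That point is $x$ itself or lies in the neck $U$ about $x$, so its scalar curvature is comparable to $R(x)$.

By Vitali's lemma, $\supp w$ is covered by finitely many balls $B_i=B(x_i,\rho_{x_i})$, $x_i\in\supp w$, such that the balls $B(x_i,\rho_{x_i}/3)$ are disjoint. If $x\in D\cap B_i$, then $\rho_x/\sqrt2\le\rho_{x_i}\le\sqrt2\rho_x$. So $B(x_i,\rho_{x_i}/3)$ lies in $B(x,2\rho_x)$ and fills a definite fraction of its volume. Thus a point of $D$ belongs to at most $C$ of the $B_i$. The Sobolev inequality of a Euclidean ball now gives
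\[
\|w\|_6^2\le\sum_i\|w\|_{L^6(B_i)}^2\le C\sum_i\int_{B_i}\big(|\nabla w|^2+\rho_{x_i}^{-2}w^2\big)\le CF(w).\qedhere
\]
\end{proof}

\begin{lemma}\label{cut}
Let $h$ be the largest surgery radius used at the given time. There is a Lipschitz function $\theta:\M^+\to[0,\pi/2]$, supported in $D$ and equal to $\pi/2$ on a neighborhood of the caps, such that almost everywhere
\begin{equation}\label{grad}
4|\nabla\theta|^2\le\tfrac12R\sin^2\theta+h^4 .
\end{equation}
\end{lemma}

\begin{proof}
The horns are disjoint, so it suffices to treat one horn, with its own $r$ and $h$. Between the mouth and the cut, set
\[
y=2h^2R,\qquad \theta=\min\big\{\pi/2,\ \pi(y^3-h^3)_+\big\}.
\]
By (a), $h\le r^2/4\le1/4$. Near the mouth $R\le2r^{-2}$, so $y\le h$ and $\theta=0$. Near the cut $R\ge h^{-2}/2$, so $y\ge1$ and $\theta=\pi/2$. We may therefore extend $\theta$ by $\pi/2$ on the cap and by $0$ outside the capped horn.

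We need to check \eqref{grad} only where $0<\theta<\pi/2$, since $\nabla\theta=0$ almost everywhere else. At such a point $y<1$, and so $R\le h^{-2}$. The point lies in an $\epsilon$ neck, which after scaling is $\epsilon$ close in $C^3$ to a metric of constant scalar curvature $1$. Hence $|\nabla R|\le C\epsilon R^{3/2}$, and
\[
|\nabla\theta|=3(\theta+\pi h^3)\frac{|\nabla R|}{R}\le C\epsilon R^{1/2}(\sin\theta+h^3).
\]
Thus $4|\nabla\theta|^2\le C\epsilon^2(R\sin^2\theta+h^4)$, and \eqref{grad} holds once $C\epsilon_0^2\le1/2$.
\end{proof}

\begin{lemma}\label{split}
Let $v$ and $\theta$ be Lipschitz, with $\|v\|_2=1$, and put $v_1=v\cos\theta$, $v_2=v\sin\theta$. Then
\[
F(v)=F(v_1)+F(v_2)-4\int|\nabla\theta|^2v^2,\qquad H(v)\le H(v_1)+H(v_2).
\]
\end{lemma}

\begin{proof}
The identity follows from $v_1^2+v_2^2=v^2$ and $|\nabla v_1|^2+|\nabla v_2|^2=|\nabla v|^2+v^2|\nabla\theta|^2$. For the inequality let $m_j=\|v_j\|_2^2$, so that $m_1+m_2=1$. We may assume that both are positive. With $u_j=v_j^2/m_j$ we have $v^2=m_1u_1+m_2u_2$. Since $x\ln x$ is convex,
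\[
H(v)\le m_1\int u_1\ln u_1+m_2\int u_2\ln u_2=H(v_1)+H(v_2).\qedhere
\]
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} There are four steps.

\medskip
{\bf Step 1. The log Sobolev constant at one surgery time.}
\smallskip

Put $\Lambda_0=\frac32\ln(2S)$. We claim that for every $\tau>0$,
\begin{equation}\label{jump}
\lambda_\tau(g^+)\ge\min\{\lambda_\tau(g^-),-\Lambda_0\}-\tau h^4 .
\end{equation}
Take any $v$ on $\M^+$ with $\|v\|_2=1$, and split it using the function $\theta$ of Lemma \ref{cut}. (If components are discarded but no horn is cut, take $\theta=0$ and $h=0$.) By \eqref{grad}, $4\int|\nabla\theta|^2v^2\le\frac12F(v_2)+h^4$. So Lemma \ref{split} gives
\[
W_\tau(v)\ge W_\tau(v_1)+\Big[W_\tau(v_2)-\frac\tau2F(v_2)\Big]-\tau h^4 .
\]
The function $v_1$ vanishes near the caps, so it is a test function on $(\Omega,g^-)$, and $W_\tau(v_1)\ge\lambda_\tau(g^-)\|v_1\|_2^2$. The function $v_2$ is supported in $D$. By Lemma \ref{horn} and \eqref{jensen} with $A=2S$, the bracket is at least $-\Lambda_0\|v_2\|_2^2$. Since $\|v_1\|_2^2+\|v_2\|_2^2=1$, this proves \eqref{jump}.

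\medskip
{\bf Step 2. A log Sobolev inequality on the whole of $[T_1,T_2]$.}
\smallskip

Fix $t\in[T_1,T_2]$ and $\tau\in(0,1]$, and consider
\[
L(s)=\min\{\lambda_{\tau+t-s}(g(s)),-\Lambda_0\},\qquad T_1\le s\le t .
\]
By \eqref{mono}, $L$ is nondecreasing between surgeries. Let $t_i\in(T_1,t]$ be a surgery time, with largest surgery radius $h_i$. A test function on $\Omega$ is also a test function at times $s$ just before $t_i$, and $g(s)\to g(t_i^-)$ smoothly on its support. Therefore
\[
\lambda_{\tau+t-t_i}(g(t_i^-))\ge\limsup_{s\uparrow t_i}\lambda_{\tau+t-s}(g(s)).
\]
By \eqref{jump}, $L$ drops by at most $(1+T)h_i^4$ at $t_i$. The usual volume count (Lemma \ref{count}) gives
\[
\sum_ih_i^4\le\sum_ih_i^3\le V_*:=(1+R_0^-T)V .
\]
Finally, (c) and \eqref{jensen} with $A=A_1$ give $\lambda_{\tau+t-T_1}(g(T_1))\ge-(1+T)-\frac32\ln A_1$. Altogether, for $0<\tau\le1$,
\begin{equation}\label{logsob}
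\lambda_\tau(g(t))\ge-\Lambda,\qquad \Lambda=(1+T)(1+V_*)+\tfrac32\ln\max\{A_1,2S\}.
\end{equation}

\medskip
{\bf Step 3. From the log Sobolev inequality to a Sobolev inequality.}
\smallskip

We work with the metric $g(t)$, and set
\[
Q(v)=\int\big(4|\nabla v|^2+(R+R_0^-+1)v^2\big).
\]
By Lemma \ref{count}, $R+R_0^-+1\ge1$. If $\|v\|_2=1$, we may thus take $\tau=1/Q(v)$ in \eqref{logsob}. Together with Jensen's inequality for the measure $v^2\,d\mathrm{vol}$, this gives
\[
-\ln\vol\{v\ne0\}\le H(v)\le1+\Lambda+\tfrac32\ln Q(v).
\]
Hence, with $K=e^{2(1+\Lambda)/3}$, every test function satisfies
\begin{equation}\label{fk}
\|v\|_2^2\le K\big(\vol\{v\ne0\}\big)^{2/3}Q(v).
\end{equation}

Given $v$, define for $k\in\mathbf Z$
\[
E_k=\{|v|>2^k\},\qquad w_k=\min\{(|v|-2^k)_+,2^k\}.
\]
Then $\sum w_k=|v|$ and $\sum|\nabla w_k|^2=|\nabla v|^2$ almost everywhere, so $\sum Q(w_k)\le Q(v)$. Also $w_k=2^k$ on $E_{k+1}$, and the set $\{w_k\ne0\}=E_k$ has volume at most $2^{-6k}\|v\|_6^6$. So \eqref{fk}, applied to $w_k$, yields $2^{6k}\vol E_{k+1}\le K\|v\|_6^4\,Q(w_k)$. Summing over $k$,
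\[
\|v\|_6^6\le\sum_k2^{6(k+2)}\vol E_{k+1}\le2^{12}K\|v\|_6^4\,Q(v).
\]
We have proved the uniform Sobolev inequality
\begin{equation}\label{two}
\|v\|_6^2\le2^{12}K\big(F(v)+(1+R_0^-)\|v\|_2^2\big).
\end{equation}

\medskip
{\bf Step 4. Equal coefficients, and strong non-collapsing.}
\smallskip

To put \eqref{two} in the exact form \eqref{sob}, it is enough to show that
\begin{equation}\label{gap}
\ell(g(t))+1\ge b:=\min\{1/8,\ A_1^{-1}V^{-2/3}\}.
\end{equation}
Indeed, then $\|v\|_2^2\le b^{-1}(F(v)+\|v\|_2^2)$, and we can take $A_2=2^{12}K(1+R_0^-/b)$.

Let $\alpha,\beta,\gamma$ be twice the principal sectional curvatures, so that $R=\alpha+\beta+\gamma$ and $|Rm|^2=\alpha^2+\beta^2+\gamma^2$. With cyclic sums,
\[
\sum(\alpha^2+\beta\gamma)^2\le|Rm|^4+\sum\beta^2\gamma^2\le\tfrac43|Rm|^4 .
\]
Hamilton's evolution equation for the curvature \cite{H} and the Cauchy--Schwarz inequality give
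\[
(\partial_t-\Delta)|Rm|^2\le2\sum\alpha(\alpha^2+\beta\gamma)\le\tfrac4{\sqrt3}|Rm|^3 .
\]
Since $g(0)$ is normalized, the maximum principle gives $|Rm|\le(1-2t/\sqrt3)^{-1}$ for $t<\sqrt3/2$. So there is no surgery before time $\sqrt3/2$.

If $t<\sqrt3/2$, then \eqref{mono}, (c) and H\"older's inequality show that
\[
\ell(g(t))+1\ge\ell(g(T_1))+1\ge A_1^{-1}V^{-2/3}.
\]
If $t\ge\sqrt3/2$, then Lemma \ref{count} and $R_0^-\le\sqrt3$ give $R+1\ge1-\sqrt3/2>1/8$. This proves \eqref{gap}, and hence \eqref{sob}. The strong non-collapsing follows from \eqref{sob} by Lemma \ref{carron}. \qed

\begin{remark}\label{norm}
Steps 1--3 do not use the normalization. So \eqref{two} holds for any initial metric, and so does strong non-collapsing, by the proof of Lemma \ref{carron} with $A=2^{12}K(1+R_0^-)$. The form \eqref{sob} also holds for any initial metric, and thus for any other convention for $|Rm|$, provided $r_0\le b/(2V_*)$. In fact, the splitting in Step 1 gives $F(v)\ge F(v_1)-h^4$. So $\min\{\ell,0\}$ drops in total by at most $\sum h_i^4\le r_0V_*$, and \eqref{gap} holds with $b/2$ in place of $b$.
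\end{remark}

\section{Appendix}

We recall what is needed about the surgery, and prove two standard facts used above. The full construction can be found in \cite[\S 4]{P2} and \cite[\S\S 72--73]{KL}.

\begin{definition}[$(r,\delta)$ surgery]
As $s$ increases to a singular time $t$, the metrics $g(s)$ converge to $g(t^-)$, smoothly on compact subsets of an open set $\Omega$. Some components of $\Omega$ are discarded. The ends of the others are finitely many disjoint $\epsilon$ horns. Each horn, of radius $r$, is cut along the central sphere of a $\delta$ neck of radius $h\le\delta^2r$ contained in it. The part beyond the cut is replaced by a closed $3$-ball, the \emph{cap}, and the result is a smooth closed manifold. We count the whole modified region as part of the cap, so $g(t^+)=g(t^-)$ off the caps. After scaling by $h^{-2}$, a cap is close to a fixed compact model. In particular it has positive scalar curvature and volume at most $Ch^3$.
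\end{definition}

\begin{lemma}\label{count}
In the setting of Theorem \ref{main}, let $h_i$ be the largest surgery radius at the surgery time $t_i\in(T_1,T_2]$. Then
\[
R(\cdot,t)\ge-\frac{R_0^-}{1+\frac23R_0^-t},\qquad \sum_ih_i^3\le(1+R_0^-T)V .
\]
\end{lemma}

\begin{proof}
Between surgeries, the first bound is preserved by the maximum principle for $\partial_tR\ge\Delta R+\frac23R^2$. It is preserved at surgeries because $R>0$ on the caps.

Consequently $\frac d{dt}\vol(\M,g(t))=-\int R\le R_0^-V$ between surgeries. Each cut removes half of a $\delta$ neck, which has volume at least $\delta^{-1}h^3$, and adds a cap of volume at most $Ch^3$. Since $\delta\le\epsilon_0$ is small, the volume drops by at least $h_i^3$ at $t_i$. The volume is at most $V$ at time $T_1$, gains at most $R_0^-VT$, and stays nonnegative. The second bound follows.
\end{proof}

\begin{lemma}\label{carron}
Suppose that $\|v\|_6^2\le A(F(v)+\|v\|_2^2)$ for all Lipschitz functions $v$ on a closed $3$-manifold. Then the metric is strongly $\kappa$ non-collapsed under scale $1$, with $\kappa=(48A)^{-3/2}$.
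\end{lemma}

\begin{proof}
Let $\rho\le1$ and $R\le\rho^{-2}$ on $B(x,\rho)$. For $0<s\le\rho$, the function $v=(s-d(x,\cdot))_+$ gives
\[
(s/2)^2\big(\vol B(x,s/2)\big)^{1/3}\le6A\vol B(x,s).
\]
In terms of $q(s)=\vol B(x,s)/(\kappa s^3)$, this reads $q(s/2)\le q(s)^3$. If $q(\rho)<1$, it follows that $q(2^{-j}\rho)\to0$ as $j\to\infty$. But $q(s)\to4\pi/(3\kappa)$ as $s\to0$. Hence $q(\rho)\ge1$.
\end{proof}

\end{document}
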